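\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\br[1]{[\![#1]\!]}
\newcommand\crx[1]{[\![#1]\!]_{\mathsf{crx}}}
\newcommand\Cob{\mathcal{C}ob}
\newcommand\Kh{\mathit{Kh}}
\newcommand\Cx{\mathit{Cx}}
\newcommand\SHI{\mathit{SHI}}
\newcommand\KHI{\mathit{KHI}}
\newcommand\sH{\mathsf H}
\newcommand\sV{\mathsf V}
\newcommand\be{\mathbf e}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\im{im}
\setlist[enumerate]{label=\upshape(\arabic*)}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
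\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splitting and non-vanishing of the Vassiliev derivatives of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Yoshida extended Khovanov homology to singular links by taking cones of a crossing-change morphism.
For a link with one double point, Yoshida expressed the resulting complex as the cone of an endomorphism of a smaller complex, the crux complex.
We prove that this endomorphism is always null-homotopic.
More generally, for any positive number of double points and over any coefficient ring, the Khovanov complex is homotopy equivalent to the direct sum of two copies of a crux complex whose bidegrees differ by $(3,6)$.
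As an application, we determine the zeros of the Vassiliev derivatives of all orders: the Khovanov homology of a singular link vanishes if and only if one of its double points is nugatory.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper concerns the Khovanov homology of singular links constructed by Ito and Yoshida \cite{IY}.
We show that it splits into two copies of a smaller homology, and we find all singular links on which it is zero.

A link invariant $v$ with values in an abelian group is extended to links with transverse double points by the rule $v(L_\times)=v(L_+)-v(L_-)$, where $L_\pm$ are the two resolutions of a double point of $L_\times$.
The values on links with $r$ double points form the \emph{$r$-th Vassiliev derivative} of $v$.
Ito and Yoshida lifted this rule to Bar-Natan's version $\br{-}$ of the Khovanov complex \cite{BN}.
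They defined a morphism $\widehat\Phi:\br{D_-}\to\br{D_+}$, the \emph{genus-one morphism}, and proved that its iterated cones are invariants of singular links.
Thus there are groups $\Kh^{i,j}(L)$ for all singular links, with exact sequences
\[
\cdots\to\Kh^{i,j}(L_-)\xrightarrow{\widehat\Phi}\Kh^{i,j}(L_+)\to\Kh^{i,j}(L_\times)\to\Kh^{i+1,j}(L_-)\to\cdots .
\]
The first derivative was studied by Yoshida, whose main result is the following.
We use his convention $X[r]^i=X^{i-r}$, and we write $\{j\}$ for raising the quantum degree by $j$.

\begin{theorem*}[{\cite[Theorem~3.11]{Yos}}]
Let $D$ be a link diagram with exactly one double point, and let $\crx D$ be its crux complex.
There is a morphism $\Xi:\crx D[2]\to\crx D[-2]$ such that $\br D\simeq\Cone(\Xi)$.
\end{theorem*}

The crux complex is small, since it involves only those smoothings in which the two arcs at the double point lie on one circle.
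The morphism $\Xi$, in contrast, is a long composite of homotopies and differentials, and in \cite{Yos} it is determined only where degrees force it to vanish.
The theorem therefore gives a long exact sequence with an unknown map, and it gives this only for the first derivative.
Our first result removes both limitations.
The crux complex $\crx D^b$ at a chosen double point $b$ is defined in Section~\ref{sec:crux}.

\begin{mainthm}[Theorem~\ref{thm:split}]\label{main:split}
Let $D$ be a singular link diagram with any positive number of double points, and let $b$ be one of them.
Over every commutative ring, there is a graded chain homotopy equivalence
\[
\br D\simeq\crx D^b[-2]\{-4\}\oplus\crx D^b[1]\{2\}.
\]
If $b$ is the only double point, then $\Xi$ is null-homotopic.
\end{mainthm}

The equivalence holds in Bar-Natan's category, so it applies to every TQFT on that category.
For Khovanov's original TQFT, write $\Cx^{i,j}$ for the homology of the crux complex.

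\begin{corollary*}[Corollary~\ref{cor:homology}]
Over the integers or a field, we have
\[
\Kh^{i,j}(D)\cong\Cx^{i+2,j+4}\oplus\Cx^{i-1,j-2}.
\]
Up to isomorphism, the groups $\Cx^{i,j}$ are invariants of the singular link and do not depend on the choice of $b$.
\end{corollary*}

Call a double point \emph{nugatory} if, in some diagram of the singular link, a simple closed curve meets the diagram only at that point and has two of its half-edges on each side.
Yoshida \cite[Main Theorem~3]{Yos} deduced from his theorem that the first derivative vanishes when the double point is nugatory.
Our second result says that, in every order, there is no other reason for vanishing.

\begin{mainthm}\label{main:vanish}
For a singular link $L$ in $S^3$ with diagram $D$, the following are equivalent:
\begin{enumerate}
\item $L$ has a nugatory double point;
\item $\br D$ is contractible over $\ZZ$;
\item $\Kh(L;k)=0$ for some non-zero commutative ring $k$.
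\end{enumerate}
\end{mainthm}

In particular, the genus-one morphism between two ordinary links is an isomorphism on Khovanov homology if and only if the crossing is nugatory.

The proof of Main Theorem~\ref{main:split} uses the matrix factorizations of Khovanov and Rozansky \cite{KR}.
They give an operator of cohomological degree three on the Khovanov complex.
For ordinary links this is the differential $d_{-1}$ predicted in \cite{DGR} and constructed by Rasmussen \cite{Ras}.
Our factorizations for crossings are those of Ballinger's integral version \cite{Bal}, with an extra parameter.
The new ingredient is a factorization for a double point which is contractible.
This forces the operator to carry one copy of the crux complex isomorphically onto the other.

The closest precedent is the theorem of Kotelskiy, Watson and Zibrowius \cite{KWZ1,KWZ2} that the multicurve of an ordinary four-ended tangle, over a field, does not wrap around the distinguished puncture.
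The idea of constraining Bar-Natan's complex by lifting it to matrix factorizations is theirs, and we expect their theorem to be related to the vanishing of $\Xi$ over a field.
Our argument does not use that theorem; it works over the integers and allows further double points.

For one double point, Main Theorem~\ref{main:vanish} is close to known results.
Khovanov multicurves detect split four-ended tangles \cite{KLMWZ}; see also \cite{Wan,LS} for related detection theorems, and \cite{GW} for the sutured Khovanov homology, which the crux complex resembles.
These results concern a single band, a single pair of base points or a single ordinary tangle, and we know of no earlier non-vanishing theorem for several double points.
We replace each of the $r$ double points by an ordinary tangle with $n$ twists.
If the derivative vanishes, the rank of the Khovanov homology of the resulting link is $O(n^{r-1})$.
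If the link is non-split and no double point is nugatory, sutured instanton homology shows that this rank is at least a positive multiple of $n^r$.
The upper bound relies on the fact that the complex of a double point kills turnbacks.
Indeed, turned on its side, it is Hogancamp's complex $Q_2$ \cite{Hog}, and we argue as one does with categorified Jones--Wenzl projectors \cite{CK,Roz}.

Section~\ref{sec:prelim} fixes notation and defines crux complexes for arbitrary singular links.
In Section~\ref{sec:nabla} we construct the operator of degree three, and in Section~\ref{sec:split} we use it to prove Main Theorem~\ref{main:split}.
Main Theorem~\ref{main:vanish} is proved in Section~\ref{sec:app}.

\section{Khovanov complexes of singular links}\label{sec:prelim}

We recall the complex of a singular diagram and translate it into a complex of modules over a polynomial ring.
In this form the crux complex has a short definition.

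\subsection{Rows and states}

Let $\Cob$ be Bar-Natan's additive category of closed $1$-manifolds and cobordisms modulo the relations $S$, $T$ and $4Tu$, over a commutative ring $k$ \cite{BN}.
For $h,t\in k$, let $Z_{h,t}$ be the TQFT of the Frobenius algebra $k[x]/(x^2-hx-t)$ with counit $1\mapsto0$, $x\mapsto1$.

Crossings and double points of a diagram are both called \emph{vertices}.
Draw a vertex with both strands pointing upwards.
Its smoothing $\sV$ consists of two vertical arcs, and its smoothing $\sH$ of two horizontal arcs.
Let $\delta_-:\sH\to\sV$ and $\delta_+:\sV\to\sH$ be the saddles.
Let $\Phi:\sV\to\sV$ be $\delta_-\delta_+$ minus the identity cobordism with a handle attached to one sheet; the other sheet would give $-\Phi$.
Each vertex has a \emph{row}, whose underlined term lies in degree $0$:
\begin{align*}
\text{negative crossing:}&\quad \sH\{-2\}\xrightarrow{\delta_-}\underline{\sV\{-1\}},\\
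\text{positive crossing:}&\quad \underline{\sV\{1\}}\xrightarrow{-\delta_+}\sH\{2\},\\
\text{double point:}&\quad \sH\{-2\}\xrightarrow{-\delta_-}\sV\{-1\}\xrightarrow{\Phi}\underline{\sV\{1\}}\xrightarrow{-\delta_+}\sH\{2\}.
\end{align*}
A \emph{state} $\alpha$ assigns to each vertex $c$ one of the degrees $\alpha(c)$ of its row, and we put $|\alpha|=\sum_c\alpha(c)$.
A state determines a smoothing of the diagram.
We write $\alpha+c$ for the result of raising $\alpha(c)$ by one.
The rows define a commutative diagram indexed by the states, and $\br D$ is its total complex \cite[Section~1.4]{Yos}.

The homotopy type of $\br D$ is an invariant of the singular link \cite{IY}, and $\Kh(D;k)$ is the homology of $Z_{0,0}\br D$.
The two halves of the row of a double point are the rows of the two crossings, up to sign and shift.
This gives the exact sequence of the introduction.

\begin{remark}\label{rem:unoriented}
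The construction needs only a row at each vertex, not an orientation of the whole diagram.
We allow such unoriented diagrams throughout.
At a crossing, the two possible rows differ only by shifts and a sign.
Invariance under the ordinary Reidemeister moves is local \cite{BN}, so it holds for these diagrams up to shifts.
\end{remark}

\subsection{Reduction to modules}

Let $k=\ZZ$ and $\Lambda=\ZZ[h]$, with $h$ of quantum degree $-2$.
Mark a point on an edge of $D$ and cut the diagram there.
Then $\br D$ is the closure of a complex in Bar-Natan's category $\mathcal I$ of $1$-manifolds with two endpoints.
Define a functor $\widetilde Z$ on $\mathcal I$ by closing up, applying $Z_{h,0}$ over $\Lambda$, and setting $x=0$ on the marked circle.

\begin{lemma}[cf.\ Naot \cite{Nao}]\label{lem:naot}
The functor $\widetilde Z$ is an equivalence from $\mathcal I$ to the category of finitely generated free $\Lambda$-modules, and it respects the degrees of morphisms.
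\end{lemma}
\begin{proof}
Let $I$ be the interval.
Since $I\amalg S^1\cong I\oplus I$ \cite[Proposition~2.5]{Yos}, every object is a sum of copies of $I$.
Let $G$ be the endomorphism of $I$ given by a handle, and let $\Sigma_g$ be the closed surface of genus $g$.
The $4Tu$ relation gives $\Sigma_{g+1}+G\Sigma_g=2G^g$, and $\Sigma_0=0$.
Hence the powers of $G$ span the endomorphisms of $I$.
They are sent to the powers of $-h$, which form a basis of $\Lambda$.
\end{proof}

Let $C$ be the image under $\widetilde Z$ of the cut-open complex.
We describe it explicitly.
Put $f(y)=y^2-hy$.
If the smoothing of a state $\alpha$ has $m$ unmarked circles, then the term of $C$ at $\alpha$ is
\[
A_\alpha=\Lambda[y_1,\dots,y_m]/(f(y_1),\dots,f(y_m)).
\]
We give the marked circle the variable $y_0=0$.
For an edge $e$ of $D$, let $x_e$ act as the variable of the circle containing $e$.
The differential of $C$ commutes with all $x_e$.

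Choose a checkerboard coloring, and direct the edges as the boundary of the black regions.
Incoming and outgoing half-edges then alternate around every vertex $c$.
Number them so that $1,3$ are incoming, $\sV$ joins $1$ to $2$ and $3$ to $4$, and $\sH$ joins $1$ to $4$ and $3$ to $2$.
With $x_1,\dots,x_4$ the variables of the corresponding edges, put
\begin{equation}\label{eq:uvw}
u_c=x_1-x_2,\qquad v_c=x_1-x_4,\qquad w_c=x_1+x_3-h.
\end{equation}
A saddle at $c$ which merges two circles is the quotient map identifying their variables.
A saddle which splits a circle lifts along this quotient map and multiplies by $w_c$.
Two successive saddles at $c$ thus multiply by $w_c$, while a handle on the edge $e$ multiplies by $2x_e-h$.
Therefore $\Phi$ is multiplication by $\pm v_c$, with a sign depending only on $c$.

\subsection{The crux complex at a double point}\label{sec:crux}

Fix a double point $b$ of $D$, and let $D_\sH$ and $D_\sV$ be the diagrams obtained by smoothing it.
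We write states of $D$ as pairs $(j,\beta)$, where $j$ is the value at $b$ and $\beta$ is a state of the other vertices.
The terms with a given $j$ form \emph{column $j$}.
We say that $\beta$ is a \emph{crux state} if the two arcs of $\sV$ at $b$ lie on the same circle of the smoothing $(0,\beta)$.

\begin{lemma}\label{lem:kernel}
Let $A$ and $A'$ be the modules of $D_\sH$ and $D_\sV$ at $\beta$.
Then
\[
\ker(\delta_-:A\to A')=u_bA,\qquad \im(\delta_+:A'\to A)=\{z\in A\mid u_bz=0\}.
\]
If $\beta$ is a crux state, then $\delta_-$ is a split surjection with kernel isomorphic to $A'$.
Otherwise $\delta_-$ is a split injection.
\end{lemma}
\begin{proof}
Suppose $\beta$ is a crux state.
The arcs of $\sH$ lie on two circles, with variables $y$ and $y'$; we may assume that the first is unmarked.
Then
\[
A=A'[y]/\bigl((y-y')(y+y'-h)\bigr),\qquad u_b=\pm(y-y'),\qquad w_b=y+y'-h.
\]
The map $\delta_-$ is the quotient by $u_b$, and the image of $\delta_+$ is $w_bA$.
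The two factors are monic and linear in $y$.
Each therefore generates the annihilator of the other, and this ideal is free of rank one over $A'$.

If $\beta$ is not a crux state, then $u_b=0$ on $A$ and the merge $\delta_+$ is onto.
Moreover, $A'=A[y]/(f(y))$, and $\delta_-$ multiplies by a monic linear polynomial in $y$.
\end{proof}

By Lemmas~\ref{lem:naot} and~\ref{lem:kernel}, the morphism $\delta_-$ has a split kernel in $\mathcal I$ at each state.
Such kernels survive closure and change of the ring $k$, so the following definition makes sense in $\Cob$.

\begin{definition}
The \emph{crux complex} $\crx D^b$ is the kernel of $\delta_-:\br{D_\sH}\to\br{D_\sV}$.
We grade it so that its inclusion into column $-2$ is a degree-preserving chain map
\[
\iota:\crx D^b[-2]\{-4\}\to\br D.
\]
\end{definition}

Its term at a crux state is the corresponding smoothing of $D_\sV$, with the shifts of column $0$, and its other terms are zero.
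When $b$ is the only double point, \cite[Lemma~3.9 and Proposition~3.10]{Yos} identify Yoshida's crux complex with this kernel, and his map $\iota$ with ours.

\section{An operator of degree three}\label{sec:nabla}

In this section the underlying planar graph of $D$ is connected and has $n\ge1$ vertices.
We write $d_C$ for the differential of $C$.
Our aim is the following statement.

\begin{proposition}\label{prop:nabla}
There is a $\Lambda$-linear map $\nabla:C\to C$ of cohomological degree $3$ with the following properties.
\begin{enumerate}
\item $d_C\nabla+\nabla d_C=0$.
\item $\nabla$ maps $A_\alpha$ into the sum of the $A_{\alpha'}$ with $\alpha'(c)\ge\alpha(c)$ for all $c$.
\item For every double point $b$ and every state $\beta$ of the other vertices, the row
\[
A_{(-2,\beta)}\to A_{(-1,\beta)}\to A_{(0,\beta)}\to A_{(1,\beta)}
\]
is exact at its two middle terms.
The component of $\nabla$ from $A_{(-2,\beta)}$ to $A_{(1,\beta)}$ induces an isomorphism from the kernel of the first arrow to the cokernel of the last.
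\end{enumerate}
\end{proposition}

\subsection{Factorizations at the vertices}

Let $R$ be the quotient of $\Lambda[x_e\mid e\text{ an edge}]$ by the variable of the marked edge and by the element $x_1+x_3-x_2-x_4$ of each vertex.
Every $A_\alpha$ is a quotient of $R$, and \eqref{eq:uvw} defines elements of $R$.

Let $E=R\be_0\oplus R\be_1$, with $\be_0$ even and $\be_1$ odd.
Fix a vertex $c$, drop it from the notation $u_c,v_c,w_c$, and consider the operators on $E$ given by
\begin{gather*}
\partial_\sV=\begin{pmatrix}0&u\\vw&0\end{pmatrix},\qquad
\partial_\sH=\begin{pmatrix}0&v\\uw&0\end{pmatrix},\qquad
s=\begin{pmatrix}0&1\\-w&0\end{pmatrix},\\
p_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
p_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{gather*}
Let $M_c=\bigoplus_jE^{(j)}$ have one copy of $E$ for each degree $j$ of the row of $c$, listed in increasing order.
If $c$ is a double point, we reverse the parities of $E^{(0)}$ and $E^{(1)}$.
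For a negative crossing, a positive crossing and a double point, respectively, we define an odd operator $\partial_c$ on $M_c$ by
\begin{equation}\label{eq:local}
\begin{pmatrix}\partial_\sH&0\\s&\partial_\sV\end{pmatrix},\qquad
\begin{pmatrix}\partial_\sV&0\\s&\partial_\sH\end{pmatrix},\qquad
\begin{pmatrix}
\partial_\sH&0&0&0\\
s&\partial_\sV&0&0\\
-p_0&v&-\partial_\sV&0\\
0&-p_1&-s&-\partial_\sH
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:local}
We have $\partial_c^2=uvw$.
If $c$ is a double point, there is an odd $R$-linear map $\eta$ on $M_c$ with $\partial_c\eta+\eta\partial_c=1$.
\end{lemma}
\begin{proof}
The first assertion amounts to the matrix identities
\begin{gather*}
\partial_\sV^2=\partial_\sH^2=uvw,\qquad s\partial_\sV+\partial_\sH s=0=s\partial_\sH+\partial_\sV s,\\
p_0\partial_\sH-\partial_\sV p_0=vs=\partial_\sH p_1-p_1\partial_\sV,\qquad p_1s=sp_0.
\end{gather*}
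For the second, let $S$ be the span of $\be_0^{(-2)},\be_1^{(-2)},\be_1^{(-1)},\be_1^{(0)}$.
Modulo $S$, the images of these vectors under $\partial_c$ are
\[
-\be_0^{(0)},\qquad \be_0^{(-1)},\qquad u\be_0^{(-1)}-\be_1^{(1)},\qquad -u\be_0^{(0)}-\be_0^{(1)}.
\]
They form a basis of $M_c/S$.
Hence $\partial_c$ is injective on $S$ and $M_c=S\oplus\partial_cS$.
For $z\in S$, put $\eta(z)=0$ and $\eta(\partial_cz)=z$.
Since $\partial_c^2z=uvw\,z$ lies in $S$, the required identity holds on both summands.
\end{proof}

\subsection{The homology of a smoothing}

For a state $\alpha$, put $(a_c,a'_c)=(u_c,v_cw_c)$ if $c$ is smoothed by $\sV$, and $(a_c,a'_c)=(v_c,u_cw_c)$ if it is smoothed by $\sH$.
Let $\Gamma_\alpha$ be the graph whose nodes are the circles of the smoothing, with one edge for each vertex $c$, joining the circles of the two arcs at $c$.
This graph is connected.

\begin{lemma}\label{lem:regular}
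The ring $R$ is a polynomial ring over $\Lambda$, and $\sum_cu_cv_cw_c=0$ in $R$.
For any spanning tree $\tau$ of $\Gamma_\alpha$, the elements $a_c$ $(c\notin\tau)$ and $a'_c$ $(c\in\tau)$, suitably ordered, form a regular sequence with quotient $A_\alpha$.
\end{lemma}
\begin{proof}
Let $N$ be the abelian group generated by the $x_e$, subject to the linear relations defining $R$.
There are $2n$ edges, and the $n$ vertex relations sum to zero.
So $N$ has rank at least $n$.

Choose an edge on each of the $m$ unmarked circles, and call their variables $y_1,\dots,y_m$.
Modulo the $a_c$, the variables are constant along circles.
Hence the $a_c$ and the $y_i$ generate $N$.
Along the two arcs at $c$, the variable changes by $a_c$ and by $-a_c$.
Going once around a circle thus gives a relation in which $a_c$ has coefficient $\pm1$ if exactly one arc at $c$ lies on that circle, and coefficient $0$ otherwise.
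Removing the leaves of $\tau$ one at a time, we express the $a_c$ with $c\in\tau$ in terms of the others.
So the $n-m$ elements $a_c$ $(c\notin\tau)$ and the $m$ elements $y_i$ generate $N$.
They must be a basis, and $R$ is the polynomial ring on them over $\Lambda$.

In the quotient $R/(a_c\mid c\notin\tau)=\Lambda[y_1,\dots,y_m]$, an edge $c\in\tau$ joining circles $i$ and $j$ gives
\[
a'_c=\pm(y_i-y_j)(y_i+y_j-h)=\pm\bigl(f(y_i)-f(y_j)\bigr).
\]
Order the edges of $\tau$ outwards from the marked circle.
Each $a'_c$ is then, up to sign, monic in a new variable, and together they generate $(f(y_1),\dots,f(y_m))$.

Finally, put $P(x)=x^3/3-hx^2/2$.
The relation $x_1+x_3=x_2+x_4$ gives
\[
u_cv_cw_c=P(x_1)+P(x_3)-P(x_2)-P(x_4)
\]
in $R\otimes\QQ$.
Every edge is incoming once and outgoing once, so these elements sum to zero.
The same holds in $R$, which is torsion-free.
\end{proof}

Let $M=\bigotimes_cM_c$, taken over $R$ with the Koszul sign rule, and let $\partial=\sum_c\partial_c$.
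Lemmas~\ref{lem:local} and~\ref{lem:regular} give $\partial^2=0$.
The module $M$ is the direct sum of the $M^\alpha=\bigotimes_cE^{(\alpha(c))}$, and
\[
\partial=\partial_0+\partial_1+\partial_2,
\]
where $\partial_i$ raises $|\alpha|$ by $i$ and lowers no coordinate of $\alpha$.
In particular, $\partial_0^2=0$.

For a spanning tree $\tau$ of $\Gamma_\alpha$, let $\be_\tau\in M^\alpha$ be the basis vector with factor $\be_1$ at $c\in\tau$ and factor $\be_0$ at $c\notin\tau$.
Let $\epsilon_\tau:M^\alpha\to A_\alpha$ take the coefficient of $\be_\tau$.

\begin{lemma}\label{lem:koszul}
The map $\epsilon_\tau$ induces an isomorphism $H(M^\alpha,\partial_0)\cong A_\alpha$, which is independent of $\tau$ up to sign.
This homology is concentrated in one parity, and the parity changes when $\alpha$ is replaced by $\alpha+c$.
\end{lemma}
\begin{proof}
Grade $M^\alpha$ by the number of factors in which a basis vector differs from $\be_\tau$.
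Then $\partial_0=\kappa+\kappa'$, where $\kappa$ lowers this degree by one and $\kappa'$ raises it by one.
Up to signs, $\kappa$ is the Koszul differential of the regular sequence in Lemma~\ref{lem:regular}.
Hence $\epsilon_\tau$ is a surjective chain map whose kernel is exact for $\kappa$.
The lowest component of a $\partial_0$-cycle in this kernel is a $\kappa$-cycle, so it equals $\kappa z$ for some $z$.
Subtracting $\partial_0z$ raises the lowest degree.
After finitely many steps the cycle becomes zero, so the kernel is acyclic.

Two trees give isomorphisms of $R$-modules, which differ by a unit of $A_\alpha$.
The evaluations $y_i\mapsto0,h$ embed $A_\alpha$ in a product of copies of $\Lambda$, and they all agree modulo $h$.
So the only units are $\pm1$.

The parity of $\be_\tau$ is the number of unmarked circles plus the number of double points $c$ with $\alpha(c)\ge0$.
A step along a row changes exactly one of these two numbers, and changes it by one.
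\end{proof}

\begin{lemma}\label{lem:identify}
The homology $H(M,\partial_0)$, with the differential induced by $\partial_1$, is isomorphic to $C$ by an isomorphism preserving states.
\end{lemma}
\begin{proof}
For a step $\alpha\to\alpha+c$, the component of $\partial_1$ acts on the factor $c$ either by $\pm s$, or by $v_c\Pi$, where $\Pi:E^{(-1)}\to E^{(0)}$ is the parity-reversing identity.
Let $T_{\alpha,c}$ be $\pm s$ in the first case and $\Pi$ in the second.
These operators are odd and anticommute with $\partial_0$.
Let $t_{\alpha,c}:A_\alpha\to A_{\alpha+c}$ be the saddle in the first case and the identity in the second.

We claim that $T_{\alpha,c}$ induces $\pm t_{\alpha,c}$.
This is clear for $\Pi$.
For a saddle, consider the one of the two smoothings that has more circles, and choose a spanning tree $\tau$ for it containing $c$.
Then $\tau\setminus\{c\}$ is a spanning tree for the other smoothing.
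Now $s\be_1=\be_0$ and $s\be_0=-w_c\be_1$.
With these trees, a merge therefore induces the quotient map and a split induces multiplication by $w_c$, up to sign.
This proves the claim.

The states are the lattice points of a product of intervals, and the claim attaches a sign to every edge of this grid.
Around a square, the maps $T$ anticommute and the maps $t$ commute.
The composite of the two maps $t$ is non-zero, since it sends $1$ to an element which becomes a power of $-h$ when all $y_i$ are set to zero.
As the modules are torsion-free, the four signs have product $-1$.
The differential of $C$ also consists of the maps $t_{\alpha,c}$, multiplied by $v_c$ on the middle steps of double points, with signs whose product around each square is $-1$.
The grid is simply connected, so the two systems of signs differ by a coboundary.
Changing the signs of the isomorphisms of Lemma~\ref{lem:koszul} accordingly proves the lemma.
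\end{proof}

\subsection{Transfer of the differential}

\begin{proof}[Proof of Proposition~\ref{prop:nabla}]
We first split $(M^\alpha,\partial_0)$ over $\Lambda$.
Its homology $A_\alpha$ is free, so the module $B$ of boundaries is a direct summand of the module of cycles.
The ring $\Lambda$ has finite global dimension.
If $B$ had projective dimension $l>0$, then the cycles, being the kernel of a surjection from the free module $M^\alpha$ onto $B$, would have projective dimension $l-1$.
This is impossible, so $B$ is projective and the complex splits.

Using Lemma~\ref{lem:identify}, we obtain even $\partial_0$-chain maps $\mathbf i:C\to M$ and $\mathbf p:M\to C$, and an odd map $\mathbf g:M\to M$.
They are $\Lambda$-linear, preserve states, and satisfy
\[
\mathbf{pi}=1,\qquad 1-\mathbf{ip}=\partial_0\mathbf g+\mathbf g\partial_0,\qquad \mathbf{gi}=0,\quad \mathbf{pg}=0,\quad \mathbf g^2=0.
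\]
Put $\delta=\partial_1+\partial_2$.
It raises $|\alpha|$, so $\mathbf g\delta$ is nilpotent.
By the homological perturbation lemma \cite{Cra}, the operator
\begin{equation}\label{eq:transfer}
d=\sum_{l\ge0}\mathbf p\,\delta\,(-\mathbf g\delta)^l\,\mathbf i
\end{equation}
squares to zero, and $(C,d)$ is homotopy equivalent to $(M,\partial)$.

Write $d=d_1+d_2+\cdots$, where $d_i$ raises $|\alpha|$ by $i$.
Then $d_1=d_C$.
Since $d$ is odd, the parity statement of Lemma~\ref{lem:koszul} gives $d_i=0$ for even $i$.
Put $\nabla=d_3$.
The part of $d^2=0$ of degree $4$ is assertion~(1), and (2) follows from \eqref{eq:transfer}.

For (3), note that no factor in \eqref{eq:transfer} lowers a coordinate of the state.
So the part of $d$ which preserves $\beta$ is obtained by applying the same formula to the complex
\[
M_b\otimes\bigotimes_{c\ne b}E^{(\beta(c))}.
\]
This complex is contracted by $\eta\otimes1$, with $\eta$ as in Lemma~\ref{lem:local}.
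Writing $A_j=A_{(j,\beta)}$, we conclude that $A_{-2}\oplus A_{-1}\oplus A_0\oplus A_1$ is acyclic for $d_1+d_3$.
Here $d_1$ is the differential of the row, and $d_3$ has the single component $A_{-2}\to A_1$.

A $d_1$-cycle in $A_{-1}$ or $A_0$ is a cycle for $d_1+d_3$, hence a boundary, and hence a $d_1$-boundary.
This is exactness in the middle.
Next, suppose that $z\in A_{-2}$ satisfies $d_1z=0$ and $d_3z=d_1z'$ with $z'\in A_0$.
Then $z-z'$ is a cycle.
Boundaries have no component in $A_{-2}$, so $z=0$.
Finally, every element of $A_1$ is a cycle and thus a boundary.
It therefore equals $d_3z+d_1z'$ for some $z\in A_{-2}$ with $d_1z=0$ and some $z'\in A_0$.
Hence $d_3$ induces a bijection from the kernel to the cokernel.
\end{proof}

\section{The splitting of the derivatives}\label{sec:split}

We now prove Main Theorem~\ref{main:split} and draw its first consequences.

\begin{theorem}\label{thm:split}
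Let $b$ be a double point of a diagram $D$.
Over every commutative ring, there is a graded chain homotopy equivalence
\[
\crx D^b[-2]\{-4\}\oplus\crx D^b[1]\{2\}\xrightarrow{\ \simeq\ }\br D
\]
whose first component is $\iota$.
If $b$ is the only double point, then $\Xi$ is null-homotopic.
\end{theorem}
\begin{proof}
It suffices to construct the equivalence over $\ZZ$.
We may also assume that $D$ is connected, because the other components tensor all three complexes with the same factor.
By Lemma~\ref{lem:naot}, we may then work with $C$.

Let $K\subset C$ be the kernel of $\delta_-$ in column $-2$, with inclusion $\iota$.
Let $K'$ be the cokernel of $\delta_+$ in column $1$, with projection $\pi:C\to K'$.
Both $\iota$ and $\pi$ are chain maps.
Columns $-2$ and $1$ are shifted copies of the complex of $D_\sH$, and multiplication by $u_b$ is an endomorphism of that complex.
By Lemma~\ref{lem:kernel}, it induces an isomorphism from $K'$ to a shift of $K$.
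The quantum shifts of the two columns differ by $4$, and $u_b$ has degree $-2$.
Hence
\begin{equation}\label{eq:shift}
K'\cong K[3]\{6\}.
\end{equation}
In particular, $K$ and $K'$ are complexes of free modules.

Consider $\varphi=\pi\nabla\iota:K\to K'$.
The operator $\nabla$ raises $|\alpha|$ by $3$ and lowers no coordinate.
Its part from column $-2$ to column $1$ must therefore preserve the state $\beta$ of the other vertices.
By Proposition~\ref{prop:nabla}(3), $\varphi$ is bijective.
Both $\varphi$ and $\nabla$ anticommute with the differentials, so
\[
\psi=\nabla\iota\varphi^{-1}:K'\to C
\]
is a chain map with $\pi\psi=1$.
We replace $\psi$ by its component of quantum degree zero, which has the same two properties.
Then $C=\ker\pi\oplus\psi(K')$ as graded complexes.

Filter $\ker\pi/K$ by $|\beta|$.
The graded pieces are sums of rows, and these are exact by Proposition~\ref{prop:nabla}(3).
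So $K\to\ker\pi$ is a quasi-isomorphism, and the same is true of $(\iota,\psi):K\oplus K'\to C$.
A quasi-isomorphism of bounded complexes of free modules is a homotopy equivalence.
Together with \eqref{eq:shift}, this proves the first statement.

Suppose now that $b$ is the only double point.
Yoshida's equivalence $\Cone(\Xi)\to\br D$ restricts to $\iota$, up to signs, on the target of $\Xi$ \cite[Lemma~2.16]{Yos}.
Thus $\iota\,\Xi$ is null-homotopic.
By the first statement $\iota$ has a left homotopy inverse, so $\Xi$ is null-homotopic.
\end{proof}

\begin{corollary}\label{cor:homology}
For every additive functor $Z$ from $\Cob$ to modules, we have
\[
H^iZ\br D\cong H^{i+2}Z\crx D^b\oplus H^{i-1}Z\crx D^b.
\]
Let $k$ be $\ZZ$ or a field, and let $\Cx^{i,j}$ be the homology of $Z_{0,0}\crx D^b$.
Then
\[
\Kh^{i,j}(D;k)\cong\Cx^{i+2,j+4}\oplus\Cx^{i-1,j-2},
\]
and the isomorphism class of $\Cx^{i,j}$ depends only on the singular link, not on $D$ or $b$.
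\end{corollary}
\begin{proof}
The decompositions follow from Theorem~\ref{thm:split}.
Finitely generated $k$-modules cancel from direct sums, so $\Cx^{i+2,j+4}$ is determined by $\Kh^{i,j}(D;k)$ and $\Cx^{i-1,j-2}$.
Since $\Cx^{i,j}=0$ for $i\ll0$, the last assertion follows by induction on $i$.
\end{proof}

One might hope that $r$ double points give $r$ successive splittings of this kind.
They do not.

\begin{example}
Let $r$ be even.
Take the standard diagram of the $(2,r)$ torus link, with antiparallel strands, and turn every crossing into a double point.
A state is a crux state for $b$ exactly when all other double points are smoothed by $\sH$.
No two such states are adjacent, so the crux complex consists of $2^{r-1}$ circles with zero differential.
With $\mathsf t$ and $\mathsf q$ recording the two degrees, the Poincar\'e polynomial of the Khovanov homology is
\[
(\mathsf t^{-2}\mathsf q^{-4}+\mathsf t\mathsf q^2)\,(1+\mathsf q^2)\,(\mathsf t^{-2}\mathsf q^{-2}+\mathsf t\mathsf q^2)^{r-1}.
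\]
It is divisible by $1+\mathsf t^3\mathsf q^6$ exactly once.
\end{example}

\section{Application: the zeros of the derivatives}\label{sec:app}

This section proves Main Theorem~\ref{main:vanish}.
We construct a sequence of ordinary links from a singular link, and we estimate the ranks of their Khovanov homologies from both sides.

\subsection{Absorption}

We compose four-ended tangle diagrams horizontally.
Thus $\sH$ is the identity and $\sV$ is the turnback.
Let $Q$ be the tangle consisting of one double point.
Let $O$ be any diagram with a hole for a four-ended tangle; it may contain double points.
We write $O(T)$ for the result of inserting $T$, and we put
\[
\rho_O(T)=\dim_\QQ\Kh(O(T);\QQ).
\]

\begin{lemma}\label{lem:absorb}
For every $O$, the following hold.
\begin{enumerate}
\item $\rho_O(Q\cdot\sV)=0$.
\item If $X$ is a single crossing, then $\rho_O(Q\cdot X)=\rho_O(Q)$.
\item If $\rho_O(Q)=0$, and $G$ is a tangle diagram with $\rho_O(\sV\cdot G)=0$, then $\rho_O(G)=0$.
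\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the double point has no crux state, so Theorem~\ref{thm:split} applies.
In (2) the complex of $O(Q\cdot X)$ is, up to shifts, the cone of a map between those of $O(Q)$ and $O(Q\cdot\sV)$, and the latter is acyclic.

For (3), we filter the complex of $O(Q\cdot G)$ in two ways.
First filter by the degree of the state of $G$.
Every smoothing of $G$ is $\sH$ or $\sV$ together with some circles.
So the graded pieces are sums of shifted copies of the complexes of $O(Q)$ and $O(Q\cdot\sV)$.
It follows that $\rho_O(Q\cdot G)=0$.

Next filter by the columns of $Q$.
The two middle columns are complexes of $O(\sV\cdot G)$, and they are acyclic.
The outer columns are $Y[-2]$ and $Y[1]$, where $Y$ is the complex of $O(G)$.
Since the total complex is acyclic, the connecting map is an isomorphism $H^{i+2}(Y)\cong H^i(Y)$ for every $i$.
As $Y$ is bounded, its homology is zero.
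\end{proof}

\subsection{Belts and the upper bound}

Let $\Delta$ be a disk meeting each strand of the tangle $\sH$ transversely in one point.
Let $U\subset\Delta$ be a collar of $\partial\Delta$ missing the strands.
For $n\ge0$, let $B_n$ be an unknotted annulus with $n$ full twists.
Plumb $B_n$ onto $U$ inside a small ball away from the strands, and call the resulting genus-one surface $F_n$.
We define
\[
G_n=\sH\cup\partial F_n.
\]
We draw this tangle so that the strands of $\sH$ cross only the boundary of $U$, and so that the twists of $B_n$ form a sequence of $2n$ crossings.

Let $G_n^\times$ be obtained from $G_{n+1}$ by turning the first crossing of this sequence into a double point.
The two edges of the band are antiparallel, so the smoothing $\sH$ of the double point runs along the band.
Hence the twist region of $G^\times_n$ is $Q$ followed by $2n+1$ crossings.
The two resolutions of $G_n^\times$ are $G_{n+1}$ and, after a Reidemeister II move, $G_n$.
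We write $G^\times=G_0^\times$.

\begin{lemma}\label{lem:belt}
For every $O$, we have $\rho_O(\sV\cdot G^\times)=0$ and
\[
\rho_O(G_n)\le\rho_O(G_0)+n\,\rho_O(G^\times).
\]
\end{lemma}
\begin{proof}
In $\sV\cdot G^\times$ the two strands passing through $U$ are joined by a cap.
Reidemeister II moves pull this cap out of $U$.
The closed component of $G^\times$ then becomes a separate diagram $J$ of a singular knot, with resolutions $\partial F_0$ and $\partial F_1$.
Both are unknots: the annulus $U$ is unknotted and untwisted, so $F_n$ compresses to a disk along the core of $U$.
By the skein sequence, $\Kh^i(J;\QQ)$ can be non-zero only for $i=-1,0$.
By Corollary~\ref{cor:homology}, a non-zero homology would occupy two degrees that differ by three.
So $\Kh(J;\QQ)=0$, and the K\"unneth formula gives the first assertion.

The skein sequence also gives $\rho_O(G_{m+1})\le\rho_O(G_m)+\rho_O(G_m^\times)$.
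Lemma~\ref{lem:absorb}(2), applied inside the twist region, gives $\rho_O(G_m^\times)=\rho_O(G^\times)$.
The inequality follows by induction.
\end{proof}

Let $L$ be a singular link with diagram $D$ and double points $b_1,\dots,b_r$, where $r\ge1$.
We write $D(T_1,\dots,T_r)$ for the diagram obtained by replacing the tangle $Q$ at $b_i$ with $T_i$.
Let $L_n$ be the ordinary link with diagram $D(G_n,\dots,G_n)$.
Its number of components does not depend on $n$.

\begin{proposition}\label{prop:upper}
If $\Kh(L;\QQ)=0$, then $\dim\Kh(L_n;\QQ)=O(n^{r-1})$.
\end{proposition}
\begin{proof}
For $I\subset\{1,\dots,r\}$, let $\rho_I$ be the dimension of the homology of the diagram with $G^\times$ in the positions $i\in I$ and $G_0$ in the others.
Applying the inequality of Lemma~\ref{lem:belt} in each position in turn, we get
\[
\dim\Kh(L_n;\QQ)\le\sum_In^{|I|}\rho_I.
\]
By hypothesis, $D(Q,\dots,Q)$ has zero homology.
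Lemma~\ref{lem:absorb}(3) and the first assertion of Lemma~\ref{lem:belt} allow us to replace the tangles $Q$ by $G^\times$, one at a time, keeping the homology zero.
Hence $\rho_{\{1,\dots,r\}}=0$, and the term of degree $r$ is absent.
\end{proof}

\subsection{The lower bound}

Let $L_\sH$ be the link with diagram $D(\sH,\dots,\sH)$, and let $\Delta_i$ be the copy of $\Delta$ at $b_i$.
One recovers $L$ from $L_\sH$ by pinching the two strands together along an arc in each $\Delta_i$.
We call $L$ \emph{split} if some sphere in its complement has parts of $L$ on both sides.

\begin{lemma}\label{lem:nonsplit}
If $L$ is not split and has no nugatory double point, then the link $L^\circ=L_\sH\cup\partial\Delta_1\cup\dots\cup\partial\Delta_r$ is not split.
\end{lemma}
\begin{proof}
Suppose that $L^\circ$ has a splitting sphere $S$.
Choose it transverse to the disks $\Delta_i$, with as few circles of intersection as possible.
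No such circle bounds a disk in $\Delta_i\setminus L_\sH$.
Otherwise, surgery along an innermost such disk would give two spheres with fewer circles, and one of them would be splitting.

Suppose that there is a circle of intersection, and take one which is innermost on $S$.
It bounds a disk $S'\subset S$ whose interior misses all the $\Delta_j$, and it bounds a disk $\Delta'$ in some $\Delta_i$.
The sphere $S'\cup\Delta'$ meets $L_\sH$ in an even number of points.
So $\Delta'$ contains both points of $\Delta_i\cap L_\sH$.
We may take the pinching arc of $b_i$ inside $\Delta'$, and we may perform all the pinches away from $S'$.
Then $S'\cup\Delta'$ meets $L$ only at $b_i$, and it agrees with $\Delta_i$ near that point.
Straighten this sphere to a vertical plane by an isotopy fixing a neighborhood of $b_i$.
A generic projection now shows that $b_i$ is nugatory, contrary to assumption.

Hence $S$ misses all the disks, and we may assume that it misses $L$.
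Each $\Delta_i$ meets $L_\sH$, so both sides of $S$ contain parts of $L_\sH$.
Thus $S$ splits $L$, which is again a contradiction.
\end{proof}

We use the sutured instanton homology $\SHI$ of Kronheimer and Mrowka \cite{KM}, which assigns a finite-dimensional complex vector space to a balanced sutured manifold.
For a link $L'$, the group $\KHI(L')$ is $\SHI$ of its exterior with two meridional sutures on each boundary torus.
We need the following known facts.
\begin{enumerate}[label=\upshape(I\arabic*)]
\item\label{I:dec} Suppose that a balanced sutured manifold $Y$ is decomposed into $Y'$ along a surface without closed components, each of whose boundary curves crosses the sutures.
Then $\SHI(Y')$ is a direct summand of $\SHI(Y)$ \cite[Proposition~7.11]{KM}.
\item\label{I:taut} If $Y$ is taut, then $\SHI(Y)\ne0$ \cite[Theorem~7.12]{KM}.
\item\label{I:union} $\SHI$ takes disjoint unions to tensor products, as a consequence of excision \cite[Sections~6 and~7]{KM}.
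\item\label{I:torus} For a solid torus with two parallel sutures, each winding $n\ge1$ times along the core, $\SHI$ has dimension $n$ \cite[Proposition~1.4]{Li}.
\item\label{I:xie} If $L'$ has $l$ components, then $2\dim\KHI(L')\le2^l\dim\Kh(L';\QQ)$.
\end{enumerate}
The last fact follows from Xie's theorem \cite[Theorem~1.1]{Xie}.
That theorem bounds $2\dim\KHI(L')$ by the rank of the homology of a Koszul complex on $l$ operators acting on $\Kh(L')$, and this complex consists of $2^l$ copies of $\Kh(L')$.

\begin{proposition}\label{prop:lower}
Suppose that $L$ is not split and has no nugatory double point.
Let $l$ be the number of components of $L_n$.
Then, for all $n\ge1$,
\[
\dim\Kh(L_n;\QQ)\ge2^{1-l}n^r.
\]
\end{proposition}
\begin{proof}
Let $F$ be the union of the $r$ copies of $F_n$.
It is disjoint from $L_\sH$, and $L_n=L_\sH\cup\partial F$.
Decompose the sutured exterior of $L_n$ along $F$.
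The result $Y_1$ is the complement of a neighborhood of $L_\sH$ and of $F\times[-1,1]$.
It has two meridional sutures on each component of $L_\sH$, together with the sutures $\partial F\times\{0\}$.

We next undo the plumbings by Gabai's disk decomposition \cite{Gab}; see \cite{Juh} for its use in Heegaard Floer theory.
Each copy of $B_n$ lies in a ball whose boundary meets $F$ exactly in the plumbing square.
The rest of this boundary sphere gives a separating disk in $Y_1$ which meets the sutures in four points.
The thickened square has two faces, one in $R_+$ and one in $R_-$, and the two sides of the disk contain one face each.
Orient the disk so that, on each side, its new copy has the sign of the missing face.
After decomposing along these $r$ disks, we obtain
\[
Y_0\amalg W_n\amalg\dots\amalg W_n,
\]
with $r$ copies of $W_n$.
Here $W_n$ is the sutured complement of $B_n$, and $Y_0$ is the sutured complement of $L_\sH$ and the $r$ annuli $U$.

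The manifold $W_n$ is a solid torus with two sutures, each winding $n$ times along the core.
The manifold $Y_0$ is the exterior of $L^\circ$, with two meridional sutures on each component of $L_\sH$ and two longitudinal sutures on each $\partial\Delta_i$.
By Lemma~\ref{lem:nonsplit}, $L^\circ$ is non-split, and it has at least two components.
So $Y_0$ is irreducible with incompressible boundary.
Its regions $R_\pm$ consist of annuli with essential cores, so they are incompressible and have Thurston norm zero.
Hence $Y_0$ is taut.

Facts \ref{I:dec}--\ref{I:torus} now give $\dim\KHI(L_n)\ge n^r\dim\SHI(Y_0)\ge n^r$.
The proposition follows from \ref{I:xie}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:vanish}]
Assume (1), and choose a diagram in which a simple closed curve exhibits the double point $b$ as nugatory.
Each side of the curve contains one incoming and one outgoing half-edge of $b$, for the orientation of the link.
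The two arcs of $\sV$ at $b$ therefore lie on different sides, and there is no crux state.
Theorem~\ref{thm:split} and the invariance of $\br D$ give (2).
Clearly (2) implies (3).

Now suppose that $L$ has no nugatory double point.
Write $L$ as a split union of non-split singular links; none of them has a nugatory double point.
A piece without double points has non-zero rational homology, because its Euler characteristic is a power of $2$.
A piece with double points has non-zero rational homology as well, since otherwise Propositions~\ref{prop:upper} and~\ref{prop:lower} would contradict each other for large $n$.
By invariance and the K\"unneth formula, $\Kh(L;\QQ)\ne0$.
The integral complex $Z_{0,0}\br D$ then has a direct summand $\ZZ$ with zero differential.
Hence $\Kh(L;k)\ne0$ for every non-zero ring $k$, and (3) fails.
\end{proof}

\begin{corollary}
Let $L_-$ and $L_+$ be ordinary links that differ at one crossing, and let $k$ be a non-zero commutative ring.
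Then $\widehat\Phi:\Kh(L_-;k)\to\Kh(L_+;k)$ is an isomorphism if and only if the crossing is nugatory, that is, if and only if the double point of $L_\times$ is nugatory.
\end{corollary}
\begin{proof}
By the skein sequence, $\widehat\Phi$ is an isomorphism exactly when $\Kh(L_\times;k)=0$.
Main Theorem~\ref{main:vanish} completes the proof.
\end{proof}

\end{document}
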